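\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title[Sums of even powers with rational coefficients]{Universality and undecidability for sums of even powers of polynomials with rational coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Sturmfels' question on rational sums of squares for every even exponent $m\ge 4$. We prove that the linear sections of the cones of sums of $m$-th powers of rational ternary forms are exactly the Diophantine convex cones whose closure contains no line. Together with the recent Diophantine definition of $\Z$ in $\Q$, this shows that no algorithm decides whether a polynomial in $\Q[x,y]$ is a sum of $m$-th powers in $\Q[x,y]$. This holds in a fixed degree, for strictly positive polynomials that define nonsingular projective curves and are sums of $m$-th powers over $\Q(\sqrt2)$. In one variable we prove that the problem is decidable, so the number of variables is optimal.
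\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Writing a polynomial as a sum of even powers certifies that it is non-negative, and the certificate can be checked in rational arithmetic when the summands have rational coefficients. For squares, B. Sturmfels asked whether a real certificate for a rational polynomial can always be replaced by a rational one. C. Hillar \cite{hillar} proved this for certificates defined over a totally real number field, and C. Scheiderer \cite{scheiderer} showed that it fails in general. S. Laplagne \cite{laplagne} then found a counterexample that is strictly positive and defines a nonsingular hypersurface, so that neither real zeros nor singular points reveal the failure. The failure can nevertheless always be detected, since M. Safey El Din and L. Zhi \cite{SZ} gave an algorithm that decides whether a polynomial is a sum of squares over $\Q$.

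We consider the same question for an even exponent $m\ge4$. Sums of $m$-th powers of rational functions are described by the theory of E. Becker \cite{becker}. Sums of $m$-th powers of polynomials are less understood. Their real cones were studied by B. Reznick \cite{memoir,blenders}, and by T. Kowalczyk and J. Vill \cite{KV}, and Kowalczyk \cite{kowalczyk} recently showed that the number of summands is unbounded even in one variable.

We show that for these exponents the passage from $\R$ to $\Q$ is as complicated as it can be. In Section~\ref{section:main} we attach to every projective variety $X$ over $\Q$ with a real point a strictly positive nonsingular ternary form that is a sum of $m$-th powers over a field $K\subset\R$ if and only if $X$ has a $K$-point (Corollary~\ref{cor:fields}). In Section~\ref{section:sections} we use the construction with parameters to determine all the linear sections of the rational cones (Theorem~\ref{thm:sections} and Corollary~\ref{cor:cones}). We deduce that membership is undecidable in a fixed degree (Corollary~\ref{cor:undecidable}), and that along a pencil of forms the rational certificates can stop at a transcendental or non-computable value of the parameter (Corollary~\ref{cor:pencil}). These last two consequences use the recent preprint \cite{BB} of M. Bhargava and A. Burungale, which followed the negative solution of Hilbert's tenth problem over $\Q$ in \cite{openai}. The other results do not depend on those works.

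In Section~\ref{section:binary} we prove that a strictly positive binary form on the boundary of the real cone has only finitely many possible summands, up to scalars. This gives an algorithm in one variable. Altogether, for $m$ even, recognizing sums of $m$-th powers in $\Q[x_1,\dots,x_n]$ is decidable if and only if $m=2$ or $n=1$.

Universality is known for tensor decompositions with a prescribed number of summands, by work of Y. Shitov \cite{shitov} and of M. Schaefer and D. \v{S}tefankovi\v{c} \cite{SS}. Undecidability is known for the truncated moment problem with integer nodes \cite{moment}. In our problem the number of summands is free and their coefficients are arbitrary rationals. The main difficulty is that a sum of powers records the moments of its summands, while we must write the form down without knowing a point of $X$. We hide the point by random changes of frame, an idea related to J. Kilian's randomization of matrix products in cryptography \cite{kilian}. To reduce to three variables we use point evaluations with one negative weight, as G. Blekherman \cite{blekherman} does for squares.

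\section{The cone of sums of even powers}
\label{section:cone}

Throughout, $m\ge4$ is a fixed even integer and $K$ denotes a subfield of $\R$. We say that a form is a \emph{$K$-sum} if it is a finite sum of $m$-th powers of forms with coefficients in $K$. Since $a/b=ab^{m-1}(1/b)^m$, a combination of $K$-sums with non-negative rational weights is a $K$-sum. Terms of highest degree cannot cancel in a sum of even powers of real polynomials, so we can homogenize and dehomogenize freely. The $\R$-sums of given degree and number of variables form a convex cone, which is semialgebraic by Carath\'eodory's theorem.

A form is \emph{strictly positive} if it is positive at every nonzero real point, and \emph{nonsingular} if its partial derivatives have no common nonzero complex root. Both conditions are open. We write $|\cdot|$ for the Euclidean norm. Varieties may be reducible.

For forms $G,\varphi$ of degree $m$ in variables $Z=(Z_0,\dots,Z_N)$ we put $[\varphi,G]=\varphi(\partial)G/m!$. This pairing is bilinear and
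\begin{equation}\label{eq:pairing}
[\varphi,\langle\eta,Z\rangle^m]=\varphi(\eta)\qquad\text{for all }\eta\in\R^{N+1}.
\end{equation}

We will need two standard facts on rational convex combinations.

\begin{lemma}\label{lem:convex}
Let $A\subset\Q^n$. Every rational point of $\conv(A)$ is a convex combination of points of $A$ with rational weights. The relative interior of $\conv(\overline A)$ is contained in $\conv(A)$.
\end{lemma}

\begin{proof}
A point of $\conv(A)$ is a convex combination of affinely independent points of $A$. If the point is rational, the weights are the unique solution of a rational linear system. The second claim holds because a convex set and its closure have the same relative interior.
\end{proof}

\begin{lemma}\label{lem:haar}
Let $E_1,\dots,E_l\subset\R^n$ be mutually orthogonal subspaces defined over $\Q$, and let $H=O(E_1)\times\dots\times O(E_l)\subset O(n)$, acting trivially on the orthogonal complement of their sum. There are finitely many rational matrices $g_i\in H$ and positive rationals $\lambda_i$ such that
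$$\int_H\varphi(g)\,dg=\sum_i\lambda_i\varphi(g_i)$$
for all real polynomials $\varphi$ of degree at most $m$ in the matrix entries. Here $dg$ is the Haar probability measure.
\end{lemma}

\begin{proof}
The group $H$ is generated by reflections in vectors of the $E_i$, so its subgroup $H(\Q)$ of rational matrices is dense. Let $\nu(g)$ be the vector of all monomials of degree at most $m$ in the entries of $g$, and let $\beta=\int\nu(g)\,dg$. We have $\nu(gh)=\rho(g)\nu(h)$ for a polynomial matrix $\rho$ over $\Q$, and $\int\rho(g)\nu(h)\,dg=\beta$ for all $h\in H$. Hence $\beta$ is the only point of the affine hull of $\nu(H)$ fixed by $\rho(H)$. By density this describes $\beta$ by rational linear equations, so $\beta$ is rational.

An affine function that is non-negative on $\nu(H)$ and zero at $\beta$ vanishes on $\nu(H)$. Thus $\beta$ is in the relative interior of $\conv\nu(H)$, and we apply Lemma~\ref{lem:convex} to $A=\nu(H(\Q))$.
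\end{proof}

A set $S\subset\Q^k$ is \emph{Diophantine} if $S=\{t:P(t,y)=0\text{ for some }y\in\Q^l\}$ for a polynomial $P$ over $\Q$. Systems of equations give the same notion, by summing squares.

\begin{theorem}[Bhargava and Burungale, \cite{BB}]\label{thm:BB}
The set $\Z$ is Diophantine in $\Q$.
\end{theorem}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{matiyasevich}, every recursively enumerable subset of $\Z^n$ is a projection of the set of integer zeros of a polynomial over $\Z$. Applying this to numerators and denominators, Theorem~\ref{thm:BB} implies that the Diophantine subsets of $\Q^k$ are exactly the recursively enumerable ones.

\section{Main construction}
\label{section:main}

The input of the construction is a projective variety $X\subset\PP^{r-1}$ over $\Q$ and a map
$$\pi:X(\R)\to\R^k,\qquad \pi_j(x)=\frac{x^TB_jx}{|x|^2},$$
where the $B_j$ are rational symmetric matrices. We call $(X,\pi)$ a \emph{marked variety} if the vectors $(1,\pi(x))$, $x\in X(\R)$, span $\R^{k+1}$. We allow $k=0$, and then the condition says that $X(\R)\neq\emptyset$.

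We use two blocks. The first encodes $(X,\pi)$ by forms of degree $m$ in many variables. The second turns such forms into strictly positive nonsingular ternary forms.

\subsection{Sums of powers of linear forms}
\label{section:block1}

\begin{proposition}\label{prop:block1}
Let $(X,\pi)$ be a marked variety. There are linearly independent forms $G_0,\dots,G_k\in\Q[Z_0,\dots,Z_N]$ of degree $m$, for some $N$, with the following properties for every $K$.
\begin{enumerate}
\item If $x\in X(K)$, then $G_0+\sum_{j=1}^k\pi_j(x)G_j$ is a $K$-sum.
\item If $\sum_{j=0}^kt_jG_j$ is a $K$-sum, then $(t_0,\dots,t_k)=\sum_i\lambda_i(1,\pi(x_i))$ for finitely many $x_i\in X(K)$ and $\lambda_i>0$.
\end{enumerate}
\end{proposition}

We first describe $X$ by equations that each have a large symmetry group. We call a function $q$ on $\R^n$ \emph{elementary} if $q(v)=\langle a,v\rangle$ with $a\in\Q^n$, or $q(v)=|Pv|^2$ with $P$ a rational orthogonal projection.

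\begin{lemma}\label{lem:normal}
There are elementary functions $q_1,\dots,q_s$ and rationals $\gamma_0,\dots,\gamma_s$ such that the affine variety
$$V=\{v:\ |v|^2=\gamma_0,\ q_c(v)=\gamma_c\text{ for }1\le c\le s\}$$
admits a bijection $X(\R)\to V(\R)$ that maps $X(K)$ onto $V(K)$ for every $K$ and turns the $\pi_j$ into rational linear forms in $v$.
\end{lemma}

\begin{proof}
Choose $e$ such that $X$ is cut out by forms of degree $2e$. The image of $X$ under the Veronese embedding $x\mapsto x^{\otimes e}$ is cut out by quadrics. Moreover $|x^{\otimes e}|^2=|x|^{2e}$, and $(x^TB_jx)|x|^{2e-2}$ is a quadratic form in $x^{\otimes e}$. So we can assume that $X$ is defined by equations $x^TQ_ix=0$. Adding zero coordinates, we can also assume $r\ge3$.

We send $x$ to the reflection $v=I-2xx^T/|x|^2$, seen as a vector of $\R^n$ with $n=r^2$. This maps $X(K)$ bijectively onto the set of matrices over $K$ with
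$$v=v^T,\qquad \tr v=r-2,\qquad \tr(Q_iv)=\tr Q_i,\qquad v^Tv=I,$$
and these satisfy $|v|^2=r$. The first three groups of equations are linear. The last one is equivalent to $|vb|^2=|b|^2$ for the vectors $b=e_i$ and $b=e_i+e_j$. This reads $|P_bv|^2=1$ for the orthogonal projection $P_bv=vbb^T/|b|^2$. Finally,
\[
\pi_j=\frac{\tr B_j}{2(r-2)}\tr v-\frac12\tr(B_jv).\qedhere
\]
\end{proof}

From now on we work with $V\subset\R^n$. For $1\le c\le s$, let $H_c$ be the group of all $g\in O(n)$ with $ga=a$ or $gP=Pg$, according to the type of $q_c$. It preserves $q_c$. The polynomial invariants of a full orthogonal group are generated by the squared norm, so every $H_c$-invariant polynomial over $\Q$ belongs to $\Q[\,|v|^2,q_c(v)]$. In particular, it takes a constant rational value on $V(\R)$.

Write $\pi_j(v)=\langle b_j,v\rangle$ and let $H_0\subset O(n)$ be the subgroup that fixes $b_1,\dots,b_k$. Its invariant linear forms are the combinations of $\pi_1,\dots,\pi_k$. Lemma~\ref{lem:haar} applies to all these groups.

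Consider the rectangular grid with vertices $(i,j)$, for $0\le i\le sm$ and $0\le j\le m$, with edges directed to the right and upwards. To each vertex $a$ we assign the group
$$
H(a)=\begin{cases}
\{I\}&\text{if }a=(i,0),\\
H_c&\text{if }a=(cm,j)\text{ with }c\ge1\text{ and }j\ge1,\\
H_0&\text{if }a=(0,1),\\
O(n)&\text{otherwise.}
\end{cases}
$$
A \emph{frame} is a family $R=(R_a)$ with $R_a\in H(a)$. Given a frame and $v\in\R^n$, we put a matrix on each edge $e=(a\to b)$ and a vector on each vertex $(i,m)$ of the top row:
$$g_e=R_bR_a^T,\qquad w_i=R_{(i,m)}v.$$
Let $\xi(R,v)\in\R^N$ be the list of the entries of all the $g_e$ and $w_i$. The next two lemmas show that quadratic equations in $\xi$ can certify that $v\in V$, while the moments of $\xi$ up to degree $m$ reveal only $\pi(v)$.

Let $Y$ be the affine variety given by the following equations in the $g_e$ and $w_i$, all of degree at most $2$.
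\begin{itemize}
\item[(E1)] $g_e^Tg_e=I$ for all $e$, and $|w_i|^2=\gamma_0$ for all $i$.
\item[(E2)] In each unit square, the products of the matrices along the two paths from the lower left to the upper right corner agree.
\item[(E3)] $g_e=I$ for the edges of the bottom row, $g_e\in H_c$ for the vertical edges of column $cm$ with $c\ge1$, and $g_e\in H_0$ for $e=((0,0)\to(0,1))$.
\item[(E4)] $w_{i+1}=g_ew_i$ for $e=((i,m)\to(i+1,m))$, and $q_c(w_{cm})=\gamma_c$ for $1\le c\le s$.
\end{itemize}

\begin{lemma}\label{lem:sound}
The set $Y(K)$ consists of the points $\xi(R,v)$ with $v\in V(K)$ and $R$ a frame with entries in $K$. There are forms $\Pi_1,\dots,\Pi_k$ of degree $m$ with $\Pi_j(\xi(R,v))=\pi_j(v)$.
\end{lemma}

\begin{proof}
These points satisfy the equations by construction. Conversely, given a point of $Y(K)$, let $R_a$ be the product of the $g_e$ along a directed path from $(0,0)$ to $a$, later edges multiplying on the left. By (E2) it does not depend on the path, and by (E1) and (E3) we obtain a frame with $g_e=R_bR_a^T$. By (E4) the vector $v=R_{(i,m)}^Tw_i$ does not depend on $i$. It satisfies $|v|^2=\gamma_0$, and $q_c(v)=q_c(w_{cm})=\gamma_c$ because $R_{(cm,m)}\in H_c$.

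Let $g_l$ be the matrix on the edge $(0,l-1)\to(0,l)$. Then $g_2^T\cdots g_m^Tw_0=R_{(0,1)}v$ and $R_{(0,1)}\in H_0$, so we can take $\Pi_j=\pi_j(g_2^T\cdots g_m^Tw_0)$.
\end{proof}

We now choose the $R_a$ independently, each with the Haar measure of $H(a)$, and write $\E$ for the expectation.

\begin{lemma}\label{lem:hide}
For every monomial $\mu$ of degree at most $m$ there are rationals $\alpha_0,\dots,\alpha_k$ such that
$$\E\,\mu(\xi(R,v))=\alpha_0+\sum_{j=1}^k\alpha_j\pi_j(v)\qquad\text{for all }v\in V(\R).$$
\end{lemma}

\begin{proof}
Take the subgraph formed by the edges $e$ for which an entry of $g_e$ occurs in $\mu$, and the top vertices $(i,m)$ for which an entry of $w_i$ occurs. The monomial has one factor for each connected component, and these factors are independent. By Lemma~\ref{lem:haar}, the expectation of each factor is a polynomial $M(v)$ with rational coefficients. If the factor involves no $w_i$, then $M$ is constant.

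Suppose that the factor involves some $w_i$. Then its component meets the top row and has at most $m-1$ edges. So it avoids the bottom row and meets at most one of the columns $0,m,\dots,sm$. It follows that there is $c\in\{0,\dots,s\}$ with $H_c\subset H(a)$ for all its vertices $a$, and we can take $c\ge1$ unless the component contains $(0,1)$. For $h\in H_c$, replace $R_a$ by $R_ah$ at all these vertices. This preserves the distribution and the matrices $g_e$ of the component, and has the same effect on its vectors $w_i$ as replacing $v$ by $hv$. Hence $M$ is $H_c$-invariant. If $c\ge1$, then $M$ is a rational constant on $V(\R)$.

In the remaining case the component contains $(0,1)$, so it consists of the $m-1$ vertical edges from $(0,1)$ to $(0,m)$. Its factor is then all of $\mu$ and has degree one in $w_0$. Thus $M$ is an $H_0$-invariant linear form over $\Q$, that is, a rational combination of the $\pi_j$.
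\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block1}]
By Lemma~\ref{lem:hide} there are rational forms $G_0,\dots,G_k$ with
\begin{equation}\label{eq:G}
G_0+\sum_{j=1}^k\pi_j(v)G_j=\E\,\big\langle(1,\xi(R,v)),Z\big\rangle^m\qquad\text{for all }v\in V(\R).
\end{equation}
The integrand has degree at most $m$ in each $R_a$. By Lemma~\ref{lem:haar}, the expectation is a finite sum over rational frames with positive rational weights. This proves (1).

For (2), use coordinates $\eta=(\tau,\xi)$ on $\R^{N+1}$. Homogenize the equations (E1)--(E4) with $\tau$ to quadratic forms $A_l$, and put
$$\varphi(\eta)=|\eta|^{m-4}\sum_lA_l(\eta)^2.$$
This is a non-negative form of degree $m$, and it is here that we need $m\ge4$. By (E1), a real zero of $\varphi$ with $\tau=0$ is the origin. So the nonzero roots of $\varphi$ in $K^{N+1}$ are the points $\tau(1,\xi)$ with $\tau\in K\setminus\{0\}$ and $\xi\in Y(K)$.

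For $G=\sum_{j=0}^kt_jG_j$ we claim that
\begin{equation}\label{eq:values}
[\varphi,G]=0,\qquad[\tau^m,G]=t_0,\qquad[\Pi_j,G]=t_j\quad(1\le j\le k).
\end{equation}
By \eqref{eq:pairing}, \eqref{eq:G} and Lemma~\ref{lem:sound}, this holds when $(t_0,\dots,t_k)=(1,\pi(v))$ with $v\in V(\R)$. These vectors span $\R^{k+1}$, so it holds in general. In particular the $G_j$ are linearly independent.

Suppose that $G=\sum_i\langle\eta_i,Z\rangle^m$ with nonzero $\eta_i\in K^{N+1}$. Then $\sum_i\varphi(\eta_i)=0$, so $\eta_i=\tau_i(1,\xi(R^{(i)},v_i))$ with $\tau_i\ne0$ and $v_i\in V(K)$. The other identities in \eqref{eq:values} give $(t_0,\dots,t_k)=\sum_i\tau_i^m(1,\pi(v_i))$.
\end{proof}

\subsection{Strictly positive ternary forms}
\label{section:block2}

\begin{proposition}\label{prop:block2}
For every $N$ there are an integer $d$, a ternary form $F$ of degree $md$, and an injective linear map $G\mapsto G^\sharp$ from the forms of degree $m$ in $Z_0,\dots,Z_N$ to the ternary forms of degree $md$, defined over $\Q$, with the following properties for every $K$.
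\begin{enumerate}
\item $F$ is a strictly positive nonsingular $\Q$-sum, not in the image of the map.
\item If $G$ is a $K$-sum, then so is $G^\sharp$.
\item If $G^\sharp+cF$ is a $K$-sum for some $c\in\R$, then so is $G$.
\end{enumerate}
\end{proposition}

We identify ternary forms of degree $d$ with polynomials in $x,y$ of degree at most $d$. We take
$$b=m+1,\qquad d=b^{N+2},\qquad T=\{0,b,b^2,\dots,b^{N+2}\},$$
and define
$$p_0=\sum_{l=0}^d(-2)^l\binom{x+y}{l},\qquad u_i=\binom xi\binom y{d-i}\quad(i\in T).$$
Let $U$ be the real span of $p_0$ and the $u_i$. For integers $i,j\ge0$ the binomial theorem gives
\begin{equation}\label{eq:p0}
p_0(i,j)=\begin{cases}(-1)^{i+j}&\text{if }i+j\le d,\\(-1)^dW&\text{if }i+j=d+1,\end{cases}\qquad\text{where }W=2^{d+1}-1.
\end{equation}

\begin{lemma}\label{lem:independent}
The monomials of degree $m$ in $p_0$ and the $u_i$, $i\in T$, are linearly independent.
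\end{lemma}

\begin{proof}
Up to a nonzero scalar, the part of degree $d$ of $u_i$ is $x^iy^{d-i}$. We can subtract a multiple of $u_0$ from $p_0$ so that its part of degree $d$ becomes a nonzero multiple of $(x+y)^d-y^d$. The lowest powers of $x$ in these parts have exponents $0,1,b,\dots,b^{N+2}$. A sum of $m$ of these numbers determines its summands, by the uniqueness of expansions in base $b>m$. Hence the parts of degree $md$ of our monomials have distinct lowest powers of $x$.
\end{proof}

\begin{lemma}\label{lem:expose}
There is a linear functional $\ell$ on the polynomials of degree at most $md$ such that $\ell(p^m)\ge0$ for all real $p$ of degree at most $d$, with equality if and only if $p\in U$.
\end{lemma}

\begin{proof}
For $1\le\alpha\le d$ put $\beta=d+1-\alpha$, and let $\Gamma_\alpha$ be the set of integer points of $[0,\alpha]\times[0,\beta]$ other than $(\alpha,\beta)$. The weights $c_{ij}=\binom\alpha i\binom\beta j$ have sum $W$ on $\Gamma_\alpha$. We define
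$$\ell_\alpha(f)=\sum_{(i,j)\in\Gamma_\alpha}c_{ij}f(i,j)-W^{1-m}f(\alpha,\beta).$$
Let $\deg p\le d$ and $\psi=p/p_0$. The finite difference of order $(\alpha,\beta)$ of $p$ is zero. By \eqref{eq:p0}, this says that $W\psi(\alpha,\beta)=\sum_{\Gamma_\alpha}c_{ij}\psi(i,j)$. Also by \eqref{eq:p0},
$$\ell_\alpha(p^m)=\sum_{(i,j)\in\Gamma_\alpha}c_{ij}\psi(i,j)^m-W\psi(\alpha,\beta)^m.$$
By Jensen's inequality this is non-negative, and it is zero exactly when $\psi$ is constant on $\Gamma_\alpha$.

Let $\ell$ be the sum of the $\ell_\alpha$ over all $\alpha$ such that $\alpha-1,\alpha\notin T$, and let $\Gamma$ be the union of the corresponding $\Gamma_\alpha$. They all contain the origin, so $\ell(p^m)=0$ if and only if $p-p(0,0)p_0$ vanishes on $\Gamma$.

Let $\Delta=\{(i,j)\in\Z_{\ge0}^2:i+j\le d\}$. We claim that
$$\Gamma=\Delta\setminus\{(i,d-i):i\in T\}.$$
Indeed, $\Gamma_\alpha\subset\Delta$, and its points with $i+j=d$ are those with $i=\alpha-1,\alpha$. Distinct elements of $T$ differ by at least $3$, so every $i\notin T$ in $[0,d]$ has a neighbor in $[0,d]\setminus T$. This proves the claim on the line $i+j=d$. A point $(i,j)\in\Delta$ with $i+j<d$ is coordinatewise below both $(i,d-i)$ and $(i+1,d-i-1)$. One of these belongs to $\Gamma$, hence so does $(i,j)$.

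A polynomial of degree at most $d$ is determined by its values on $\Delta$, and $u_i$ is $1$ at $(i,d-i)$ and $0$ on the rest of $\Delta$. So the polynomials of degree at most $d$ that vanish on $\Gamma$ are the combinations of the $u_i$, $i\in T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block2}]
The common zeros of $u_0$ and $u_d$ in $\PP^2(\C)$ are affine integer points, and there $p_0$ takes odd integer values. So the linear system spanned by $p_0^m,u_0^m,u_d^m$ has no base points. By Bertini's theorem there are positive rationals $c_1,c_2$ such that
$$F=p_0^m+c_1u_0^m+c_2u_d^m$$
is nonsingular, and $F$ is strictly positive. We set
$$G^\sharp=G(u_b,u_{b^2},\dots,u_{b^{N+1}}).$$
Lemma~\ref{lem:independent} gives the injectivity and completes (1), and (2) is clear.

Suppose that $G^\sharp+cF=\sum_ih_i^m$ with $h_i$ defined over $K$. The form $G^\sharp+cF$ is a linear combination of $m$-th powers of elements of $U$, so $\ell$ vanishes on it. By Lemma~\ref{lem:expose}, each $h_i$ is a linear combination of $p_0$ and the $u_j$, and its coefficients are in $K$. By Lemma~\ref{lem:independent}, the identity $G^\sharp+cF=\sum h_i^m$ remains true when we regard $p_0$ and the $u_j$ as independent variables. Setting $p_0=u_0=u_d=0$ shows that $G$ is a $K$-sum.
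\end{proof}

\subsection{Combination of the two blocks}

\begin{theorem}\label{thm:main}
Let $m\ge4$ be even and let $(X,\pi)$ be a marked variety. There are linearly independent rational ternary forms $f_0,\dots,f_k$ of the same degree with the following properties for every subfield $K\subset\R$.
\begin{enumerate}
\item If $x\in X(K)$, then $f_0+\sum_{j=1}^k\pi_j(x)f_j$ is a strictly positive nonsingular $K$-sum.
\item If $\sum_{j=0}^kt_jf_j$ is a $K$-sum, then $(t_0,\dots,t_k)=\sum_i\lambda_i(1,\pi(x_i))$ for finitely many $x_i\in X(K)$ and $\lambda_i>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the forms $G_j$ of Proposition~\ref{prop:block1} and, with the notation of Proposition~\ref{prop:block2}, put $f_0=G_0^\sharp+cF$ and $f_j=G_j^\sharp$ for $j\ge1$, where $c$ is a positive integer. As $c\to\infty$, the forms $c^{-1}(f_0+\sum\pi_j(x)f_j)$ tend to $F$ uniformly on the compact set $X(\R)$. For large $c$ they are therefore all strictly positive and nonsingular. The other claims follow from the two propositions.
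\end{proof}

The case $k=0$ shows that the fields over which a decomposition exists can be prescribed by any variety.

\begin{corollary}\label{cor:fields}
Let $X$ be a projective variety over $\Q$ with $X(\R)\ne\emptyset$. There is a strictly positive nonsingular rational ternary form that is a sum of $m$-th powers over a subfield $K\subset\R$ if and only if $X(K)\ne\emptyset$.
\end{corollary}

\begin{remark}
Let $L\subset\R$ be any number field and let $X\subset\PP^1$ be defined by the minimal polynomial of a generator of $L$. We get a form that is a $K$-sum exactly when $L$ embeds in $K$. So Hillar's descent theorem for squares fails for $m$-th powers over every real number field other than $\Q$.
\end{remark}

\section{Linear sections and undecidability}
\label{section:sections}

We now take $K=\Q$. Let $B$ be the closed unit ball of $\R^k$.

\begin{theorem}\label{thm:sections}
Let $m\ge4$ be even and let $S\subset B\cap\Q^k$ be Diophantine. There are linearly independent rational ternary forms $f_0,\dots,f_k$ of the same degree such that:
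\begin{enumerate}
\item For every $t\in B\cap\Q^k$, the form $f_0+\sum_{j=1}^k t_jf_j$ is strictly positive, nonsingular, and a sum of $m$-th powers over $\Q(\sqrt2)$.
\item For nonzero $(t_0,t)\in\Q^{k+1}$, the form $\sum_{j=0}^kt_jf_j$ is a sum of $m$-th powers over $\Q$ if and only if $t_0>0$ and $t/t_0\in\conv(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be defined by $P(t,y)=0$, with $y$ a tuple of $l$ variables. Let $\tilde P(h,t',y)$ be a form of positive degree with $\tilde P(1,t,y)=P(t,y)$. To exclude rational points at infinity we use a Pell equation, as in the classical reduction of Hilbert's tenth problem over $\Q$ to homogeneous equations (see \cite[Chapter 7]{matiyasevich}).

Consider two projective spaces, with coordinates $a=(a_0,a',a'')$ and $b=(h,t',y,u,v,z)$. Here $a'$ and $t'$ have $k$ entries, $a''$ and $z$ have four entries, and $a_0,h,u,v$ are scalars. Let $X$ be the subvariety of their product given by
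\begin{gather*}
a_0^2=|a'|^2+|a''|^2,\qquad a_0t'=ha',\qquad\tilde P(h,t',y)=0,\\
u^2-2v^2=h^2,\qquad u^2=|t'|^2+|y|^2+|z|^2,
\end{gather*}
embedded by the Segre map $x=a\otimes b$. On $X(\R)$ we have $a_0\neq0$, and we put
$$\pi=\frac{a'}{a_0}=\frac{2a_0a'\,|b|^2}{|x|^2}\in B.$$
The entries of the last numerator are quadratic forms in $x$.

For $t\in B\cap\Q^k$, Lagrange's four square theorem gives a rational point $a=(1,t,a'')$ satisfying the first equation. Together with
$$b=\big(0,0,0,\sqrt2,1,(1,1,0,0)\big)$$
it is a point of $X(\Q(\sqrt2))$ with image $t$. In particular $(X,\pi)$ is a marked variety.

We check that $\pi(X(\Q))=S$. If a rational point had $h=0$, then $u=v=0$ and the last equation would give $b=0$. So we can take $h=1$, and then $\pi=t'\in S$. Conversely, let $t\in S$ and $P(t,y)=0$ with $y$ rational. Take $a$ as above, $h=1$, $t'=t$, and an integer solution of $u^2-2v^2=1$ with $u^2\ge|t|^2+|y|^2$. The four square theorem then provides $z$.

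Both claims now follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:convex}.
\end{proof}

By a convex cone in $\Q^{k+1}$ we mean a set that contains $0$ and is closed under sums and multiplication by positive rationals.

\begin{corollary}\label{cor:cones}
For a set $C\subset\Q^{k+1}$ the following are equivalent.
\begin{enumerate}
\item $C$ is a Diophantine convex cone whose closure in $\R^{k+1}$ contains no line.
\item There are linearly independent rational ternary forms $f_0,\dots,f_k$ of the same degree with $C=\{t:\sum t_jf_j\text{ is a sum of $m$-th powers over }\Q\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). The dual cone of $\overline C$ has nonempty interior, so some rational linear form is positive on $\overline C\setminus\{0\}$. After a rational linear change of coordinates we have $|(t_1,\dots,t_k)|\le t_0$ on $\overline C$. We apply Theorem~\ref{thm:sections} to $S=\{t:(1,t)\in C\}$.

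Assume (2). By Carath\'eodory's theorem, a $\Q$-sum is a combination of boundedly many $m$-th powers with non-negative rational weights, and these weights are sums of four squares. So $C$ is a Diophantine convex cone. The forms corresponding to $\overline C$ are non-negative, so $\overline C$ contains no line.
\end{proof}

The next two results use Theorem~\ref{thm:BB}, which allows any recursively enumerable $S\subset B\cap\Q^k$.

\begin{corollary}\label{cor:undecidable}
For every even $m\ge4$ there is a degree $D$ such that no algorithm decides whether a rational ternary form of degree $D$ is a sum of $m$-th powers over $\Q$. This remains true if the form is known to be strictly positive, nonsingular, and a sum of $m$-th powers over $\Q(\sqrt2)$.
\end{corollary}

\begin{proof}
Let $A$ be a recursively enumerable, undecidable set of positive integers. Put $t^{(n)}=(1/(2n),1/(4n^2))\in B$ and $S=\{t^{(n)}:n\in A\}$. These points lie on a parabola, so $t^{(n)}\in\conv(S)$ if and only if $n\in A$. Theorem~\ref{thm:sections} gives three fixed forms such that
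$$4n^2f_0+2nf_1+f_2$$
has the three listed properties for all $n\ge1$, and is a $\Q$-sum if and only if $n\in A$.
\end{proof}

It follows that the size of the smallest rational decomposition has no computable bound in terms of the size of the form, since such a bound would allow an exhaustive search. The same conclusions hold with more variables. We add the $D$-th powers of the new variables, which preserves positivity and nonsingularity, and we recover the original form by setting them to zero.

\begin{corollary}\label{cor:pencil}
Let $\theta\in(0,1)$ be the supremum of a computable sequence of rationals. There are rational ternary forms $f,g$ of the same degree such that, for every rational $\lambda\in[0,1]$, the form $f+\lambda g$ is a strictly positive nonsingular sum of $m$-th powers over $\Q(\sqrt2)$, and it is a sum of $m$-th powers over $\Q$ if and only if $\lambda<\theta$.
\end{corollary}

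\begin{proof}
Apply Theorem~\ref{thm:sections} to $S=[0,\theta)\cap\Q$.
\end{proof}

For example, we can take $\theta=\log2$, or the non-computable number $\sum_{n\in A}3^{-n}$ with $A$ as above.

\section{Binary forms}
\label{section:binary}

We now show that three homogeneous variables are necessary. The reason is the following finiteness theorem. For $m=4$ and $d=2$, a more precise statement was proved by Kowalczyk and Vill \cite[Section 3]{KV}.

\begin{theorem}\label{thm:finite}
Let $\ell$ be a linear functional on the real binary forms of degree $md$ such that $\ell(p^m)\ge0$ for all $p$ of degree $d$. If $\ell(p^m)=0$ for infinitely many pairwise non-proportional $p$, then $\ell$ is a non-negative combination of evaluations at real points.
\end{theorem}

\begin{proof}
The zeros of $p\mapsto\ell(p^m)$ form an infinite real algebraic subset of $\PP^d(\R)$, so it contains a nonconstant analytic arc $p_s$. After changing coordinates and shrinking the arc, we can dehomogenize so that the $p_s$ are monic of degree $d$ in $x$. On a subinterval where the number of distinct complex roots is maximal, their multiplicities are constant and the roots are analytic in $s$. Shrinking again, we get
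$$p_s=h\prod_{j=1}^r(x-a_j(s))^{e_j},\qquad r\ge1,$$
where $h\in\R[x]$ does not depend on $s$, the $a_j(s)$ are distinct, and no derivative $a_j'(s)$ vanishes. In particular $\deg h\le d-1$.

We extend $\ell$ linearly to complex polynomials, and say that $\ell$ \emph{annihilates} $w$ if it vanishes on all multiples of $w$ of degree at most $md$. Since $p_s$ minimizes $\ell(p^m)$, differentiating shows that $\ell$ annihilates $p_s^{m-1}$.

We show first that $\ell$ annihilates $h^{m-1}$. Suppose that for all $s$ it annihilates
$$w_s=h^{m-1}\prod_{j\in J}(x-a_j(s))^{k_j},\qquad J\ne\emptyset,\quad1\le k_j\le(m-1)e_j.$$
We have $\partial_sw_s=-(w_s/A_1)A_2$, where
$$A_1=\prod_{j\in J}(x-a_j),\qquad A_2=\sum_{j\in J}k_ja_j'\frac{A_1}{x-a_j},$$
and these two polynomials are coprime. Put $M=md-\deg w_s$, so that $M\ge d\ge|J|$. Differentiating $\ell(w_sq)=0$ with respect to $s$, we see that $\ell$ vanishes on $(w_s/A_1)(A_1q_1+A_2q_2)$ whenever $\deg q_1,\deg q_2\le M$. Every polynomial of degree at most $M+|J|$ can be written as such a combination $A_1q_1+A_2q_2$: choose $q_2$ of degree less than $|J|$ by inverting $A_2$ modulo $A_1$. Hence $\ell$ annihilates $w_s/A_1$. This lowers all the $k_j$ by one, and repeating the step we reach $h^{m-1}$.

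Thus $\ell$ is induced by a functional on $\R[x]/(h^{m-1})$. If $h=1$, then $\ell=0$ and we are done. Otherwise factor $h=\prod g^{\mu_g}$ into irreducible real polynomials. By the Chinese remainder theorem $\ell=\sum\ell_g$, where $\ell_g$ is a functional on $\R[x]/(g^{(m-1)\mu_g})$. Fix $g$ with $\ell_g\ne0$, write $\mu=\mu_g$ and $h=g^\mu h_1$, and put
$$\lambda(f)=\ell(h_1^mf)=\ell_g(h_1^mf).$$
Then $\lambda\ne0$, since $h_1$ is prime to $g$. As $\deg h\le d-1$, we have
\begin{equation}\label{eq:local}
\lambda(v^m)\ge0\qquad\text{for all real $v$ with }\deg v\le\mu\deg g+1.
\end{equation}
Let $\kappa$ be the largest integer such that $\lambda$ does not vanish on the ideal $(g^\kappa)$. Then $\kappa<(m-1)\mu$. We show that $g$ is linear and $\kappa=0$.

Suppose that $g$ is quadratic. Write $\kappa=em+\rho$ with $0\le\rho<m$, so that $e\le\mu-1$. We apply \eqref{eq:local} to $v=g^e(g+\varepsilon q)$ with $\deg q\le1$. As $\varepsilon\to0^+$,
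$$\lambda(v^m)=\binom m\rho\varepsilon^{m-\rho}\lambda(g^\kappa q^{m-\rho})+O(\varepsilon^{m-\rho+1}).$$
The map $f\mapsto\lambda(g^\kappa f)$ is a nonzero real functional on $\R[x]/(g)\cong\C$, and $q^{m-\rho}$ takes every value in this field. So the leading coefficient can be negative, a contradiction.

Hence $g$ is linear, and after a translation $g=x$ and $\lambda(x^\kappa)\ne0$. Suppose that $\kappa>0$, and write $\kappa=em+\rho$, now with $1\le\rho\le m$. Again $e\le\mu-1$. We apply \eqref{eq:local} to $v=x^e(1-(\sigma+Rx)^2)$ with $\sigma,R\in\R$. With $\chi(\sigma)=(1-\sigma^2)^m$, Taylor's formula gives
$$\lambda(v^m)=\sum_{i=0}^\rho\frac{\chi^{(i)}(\sigma)}{i!}R^i\lambda(x^{em+i}).$$
Letting $R\to\infty$, we get $\chi^{(\rho)}(\sigma)\lambda(x^\kappa)\ge0$ for all $\sigma$. But $\chi^{(\rho-1)}(\pm1)=0$, so the nonzero polynomial $\chi^{(\rho)}$ has integral zero on $[-1,1]$ and changes sign. This is a contradiction.

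Therefore $\kappa=0$, and $\lambda(1)\ge0$ by \eqref{eq:local}. So $\ell_g$ is a non-negative multiple of the evaluation at the real root of $g$.
\end{proof}

\begin{corollary}\label{cor:decidable}
There is an algorithm that decides whether a rational binary form is a sum of $m$-th powers over $\Q$. Equivalently, the sums of $m$-th powers in $\Q[x]$ form a decidable set.
\end{corollary}

\begin{proof}
Let $f\ne0$ be the input. We can assume that its degree is $md$ for some $d$, since otherwise the answer is negative. Suppose that $f$ has a zero in $\PP^1(\R)$, and let $g$ be its irreducible factor over $\Q$ that vanishes there. Every summand of a rational decomposition vanishes at this point, so it is divisible by $g$. If $g^m$ does not divide $f$ the answer is negative, and otherwise we replace $f$ by $f/g^m$. Repeating this, we can assume that $f$ has no real zeros. A constant is decided by its sign, so let $d\ge1$.

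Let $C$ be the cone of $\R$-sums of degree $md$. By real quantifier elimination we decide whether $f$ lies outside $C$, in its interior, or in $C$ and on its boundary. In the first case the answer is negative. In the second it is positive, by Lemma~\ref{lem:convex} applied to the set of $\Q$-sums, which is dense in $C$.

In the third case $f$ is strictly positive, and there is a functional $\ell\ne0$, non-negative on $C$, with $\ell(f)=0$. It cannot be a non-negative combination of point evaluations. The semialgebraic set
$$\{p:\ f-\varepsilon p^m\in C\text{ for some }\varepsilon>0\}$$
is closed under scalar multiplication and contained in $\{p:\ell(p^m)=0\}$. By Theorem~\ref{thm:finite} it is a finite union of lines. We compute these lines by quantifier elimination, and choose rational generators $p_1,\dots,p_l$ of those that are defined over $\Q$. Then $f$ is a $\Q$-sum if and only if it is a non-negative rational combination of $p_1^m,\dots,p_l^m$, which is a linear programming problem.
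\end{proof}

\end{document}
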